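\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{freetext}[thm]{}
\numberwithin{equation}{section}

\newcommand{\bk}{\Bbbk}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

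\begin{document}

\begin{center}
{\Large\bf KOSZUL COMPLEXES AND THE OPTIMAL RANGE\\[5pt]
OF THE HARISH-CHANDRA CORRESPONDENCE\\[7pt]
FOR AFFINE SUPERGROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Over any commutative ring, Gavarini obtained an equivalence between super Harish-Chandra pairs and those affine supergroups which are fine and globally strongly split. We determine how far these two hypotheses can be removed.

First, we allow any even subgroup and any finitely generated odd cotangent module $W$, with no flatness assumption. Faithfulness, full faithfulness and essential surjectivity of the Harish-Chandra functor are then governed by three successive exactness conditions on the Koszul complex of $W$. In particular, the equivalence holds if, at each prime of residue characteristic $p>0$, the module $W$ is a direct sum of cyclic modules and of a module with at most $\max(2,p-2)$ generators. This bound is optimal for every $p$. The optimal bounds for full faithfulness and for faithfulness are $\max(2,p-1)$ and $\max(2,p)$.

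Second, the splitting hypothesis is redundant over Noetherian rings, but not in general: over $\mathbb{C}[x_1,x_2,\dots]$ there is a non-trivial affine supergroup with trivial even subgroup and zero cotangent module.
\end{abstract}

\tableofcontents

\section{Introduction}

An affine supergroup $G$ has two simpler invariants, its even subgroup and its Lie superalgebra. Together they form the super Harish-Chandra pair $\Phi(G)$, and one would like the functor $\Phi$ to be an equivalence.

For real Lie supergroups this goes back to Kostant \cite{Ko} and Koszul \cite{Kz}, and for complex ones to Vishnyakova \cite{Vi}. For algebraic supergroups it was proved by Carmeli and Fioresi \cite{CF} over algebraically closed fields of characteristic zero, and by Masuoka \cite{M2} over fields of characteristic not $2$. Masuoka and Zubkov \cite{MZ} removed affineness over such fields. Masuoka and Shibata \cite{MS1} treated rings without $2$-torsion.

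Over an arbitrary ring the reference result is Gavarini's \cite[Theorem 4.3.14]{Ga}. It says that $\Phi$ is an equivalence on the supergroups which are
\begin{itemize}
\item \emph{fine}: the cotangent module at the unit is finitely generated projective, with free odd part $W$;
\item \emph{globally strongly split}: $\cO(G)\cong\cO(G_{ev})\ot\ext W$, compatibly with the counit and with left translation by $G_{ev}$.
\end{itemize}
Masuoka and Shibata \cite[\S5.2]{MS2} showed that the first condition implies the second if $G$ is algebraic and $G_{ev}$ is flat.

In all these results $W$ is free. That property is lost as soon as one takes kernels or intersections over a ring: every finitely presented module occurs as the $W$ of the kernel of a homomorphism between odd vector groups. So we ask, the ring being arbitrary, for which modules $W$ the correspondence holds.

The answer is expressed by the Koszul complex $\ext W\ot SW$. Let $\nu(W)$ be the least $j$ such that this complex, tensored with some module, fails to be exact at a term $\ext^iW\ot S^jW$ with $i+j>0$. We assume only that the ideal generated by the odd functions on $G$ is finitely generated. Theorems \ref{main} and \ref{optimal} then give the following table.
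\begin{center}
\begin{tabular}{l|c|c}
$\Phi$ is & if & optimal bound on the defect of $W$\\ \hline
faithful & $\nu(W)\ge1$ & $\max(2,p)$\\
fully faithful & $\nu(W)\ge2$ & $\max(2,p-1)$\\
an equivalence & $\nu(W)\ge3$ & $\max(2,p-2)$
\end{tabular}
\end{center}
Here the \emph{defect} at a prime of residue characteristic $p>0$ is the number of generators left after splitting off cyclic summands locally. Free modules have defect zero, so the last line contains Gavarini's theorem.

The conditions on $\nu$ are also necessary, in the following sense (Theorem \ref{necessity}). The first two are necessary for each single $W$, once base change and free summands are allowed. The third is necessary for each class of finitely presented modules closed under sums, tensor products and summands. We do not know whether every single $W$ with $\nu(W)=2$ gives a counterexample after base change and the addition of free summands alone; we prove this for the modules needed in the last column.

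We also settle the status of the splitting hypothesis. Over a Noetherian ring every fine supergroup, algebraic or not, is globally strongly split (Theorem \ref{noeth}). Over a polynomial ring in countably many variables this is false, even in characteristic zero (Theorem \ref{phantom}). So the finiteness assumption above cannot be replaced by an assumption on the cotangent module.

Several ideas used below are due to others. Realizing $\cO(G)$ by coinduction is Koszul's idea \cite{Kz}, and realizing it inside a completed smash coproduct comes from \cite{M2,MS1}. Those papers rely on a basis of $W$. We replace the basis by a prolongation argument, of the kind used for overdetermined systems \cite{Go} and, dually, for Poincar\'e--Birkhoff--Witt theorems \cite{BG}. The failure of such theorems for non-flat Lie algebras is classical \cite{Co,Hi}. The Koszul complex of a general module is studied in \cite{IPRZ}, where pure acyclicity is proved for flat modules, over principal ideal domains and in invertible degrees. Non-acyclic examples appear in \cite{PV,IPRZ}. Finally, \S\ref{nonsplit} borrows a device from almost ring theory \cite{GR}.

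Section 2 fixes notation and introduces $\nu$. Section 3 concerns splittings. In Section 4 we construct the converse functor, prove the necessity statements, and deduce the optimal bounds and the Noetherian splitting theorem.

\section{Preliminaries}

Throughout, $\bk$ is a commutative unital ring, and unadorned tensor products are over $\bk$.

\subsection{Superalgebras and supergroups}

As in \cite{Ga}, in a commutative superalgebra odd elements are required to have square zero. A \emph{supergroup} is an affine one, that is, the spectrum $G$ of a commutative Hopf superalgebra $H=\cO(G)$. We write $H^+$ for the kernel of the counit $\epsilon$.

\begin{freetext}{\bf Notation.}
Let $J$ be the ideal generated by $H_1$. Let $q:H\to C:=H/J=\cO(G_{ev})$ be the projection. The cotangent module $H^+/(H^+)^2$ has even and odd parts
\[
\omega=C^+/(C^+)^2,\qquad W=J/H^+J .
\]
We call $W$ the \emph{odd part} of $G$. The maps $\pi_0:H\to\omega$ and $\pi:H\to W$ are the components of the class of $h-\epsilon(h)$. Both are $\epsilon$-derivations. The first factors through a map $C\to\omega$, also denoted $\pi_0$.

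For linear maps $\phi:H\to N$ and $\phi':H\to N'$ we put $\phi*\phi'=(\phi\ot\phi')\Delta:H\to N\ot N'$.
\end{freetext}

\begin{definition}
A supergroup is \emph{of finite odd type} if the ideal $J$ is finitely generated. \hfill$\diamondsuit$
\end{definition}

Algebraic supergroups are of finite odd type, and so are all the supergroups in Gavarini's theorem.

\subsection{The Koszul complex of a module}

For a module $W$, let $\ext W$ and $SW$ be the ordinary exterior and symmetric algebras. The Koszul complex $K(W)=\ext W\ot SW$ has differential
\[
\kappa(w_1\wedge\dots\wedge w_i\ot b)=\sum_a(-1)^{i-a}\,w_1\wedge\dots\wedge\widehat{w_a}\wedge\dots\wedge w_i\ot w_ab .
\]

\begin{definition}
For $i+j>0$, we say that $W$ is \emph{exact at $(i,j)$} if $K(W)\ot M$ is exact at $\ext^iW\ot S^jW\ot M$ for every module $M$. The \emph{Koszul index} $\nu(W)$ is the least $j$ such that $W$ is not exact at some $(i,j)$; it is $\infty$ if there is no such $j$. \hfill$\diamondsuit$
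\end{definition}

\begin{lemma}\label{koszul}
(a) We have $\nu(W)=\inf_\fp\nu(W_\fp)$, and $\nu(W\ot R)\ge\nu(W)$ for every commutative $\bk$-algebra $R$.

(b) We have $\nu(W\oplus W')\le\nu(W)$, with equality if $W'$ is cyclic. Free modules of finite rank have $\nu=\infty$.

(c) $W$ is exact at $(i,j)$ if $i\le1$, if $i+j$ is invertible in $\bk$, or if $W$ is generated by $i$ elements.
\end{lemma}

\begin{proof}
(a) The complex commutes with base change, and exactness is local.

(b) We have $K(W\oplus W')=K(W)\ot K(W')$, and $\bk$ is a direct summand of $K(W')$. If $W'$ is cyclic, the complementary summand is a sum of isomorphisms $W'\ot S^{n-1}W'\to S^nW'$, hence is contractible.

(c) The sequence $\ext^2W\ot S^{n-2}W\to W\ot S^{n-1}W\to S^nW\to0$ is exact by the universal property of $S^nW$, and it stays exact after tensoring. This settles $i\le1$. The de Rham differential $d$ satisfies $d\kappa+\kappa d=i+j$, which settles the second case.

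Finally let $W=\bk^i/N$, and let $I$ be the ideal generated by the coordinates of the elements of $N$. Then $\ext^iW=\bk/I$, so $\ext^iW\ot S^jW\ot M$ does not change modulo $I$. As $W/IW$ is free over $\bk/I$, part (b) shows that $\kappa$ is injective on this module, even after reducing its target modulo $I$.
\end{proof}

Let $s:W\ot W\to S^2W$ be the multiplication, and let $s_a$ denote $s$ applied to the factors $a,a+1$ of a tensor power of $W$. Antisymmetrization $\ext^iW\to W^{\ot i}$ carries $\kappa$ to the map which multiplies the last tensor factor into $SW$.

\begin{lemma}\label{anti}
Let $\nu(W)\ge1$ and let $M$ be a module. Then antisymmetrization $\ext^nW\ot M\to W^{\ot n}\ot M$ is injective; we regard it as an inclusion. If moreover $W$ is exact at $(i,1)$ for all $i<n$, its image is the common kernel of $s_1,\dots,s_{n-1}$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $M$ at once. The map factors through $\ext^{n-1}W\ot(W\ot M)$, which gives injectivity. By induction this last module is the common kernel of $s_1,\dots,s_{n-2}$. On it $s_{n-1}$ coincides with $\kappa$, so exactness at $(n-1,1)$ concludes.
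\end{proof}

\section{Splittings}

\subsection{The odd filtration}

\begin{lemma}\label{gr}
For any supergroup, $q*\pi$ induces an isomorphism $J/J^2\cong C\ot W$. Its inverse extends to a surjection of graded algebras
\begin{equation}\label{surj}
C\ot\ext W\longrightarrow\gr H=\bigoplus_nJ^n/J^{n+1}.
\end{equation}
If $W$ has $d$ generators, then $J^{d+1}=J^{d+2}$. The supergroup is of finite odd type if and only if $W$ is finitely generated and $J$ is nilpotent.
\end{lemma}

\begin{proof}
The module $N=J/J^2=H_1/H_1^3$ is a left Hopf module over $C$, with coaction induced by $(q\ot1)\Delta$, and $N/C^+N=W$. The map $N\to C\ot W$ is the one in the fundamental theorem on Hopf modules. That theorem needs no flatness: the inverse is $c\ot\bar n\mapsto c\,S(n_{(-1)})\,n_{(0)}$.

The rest follows, because $\gr H$ is generated over $C$ by $J/J^2$, and an ideal generated by finitely many odd elements is nilpotent.
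\end{proof}

\begin{proposition}\label{split}
Let $W$ be free of finite rank. Then $G$ is globally strongly split if and only if $J$ is nilpotent.
\end{proposition}

\begin{proof}
Necessity is clear. For the converse we use Gavarini's ordered products. Choose a basis $\xi_1,\dots,\xi_d$ of $W$ and write $\pi=\sum\xi_i\pi_i$. Each $\epsilon+\xi_i\pi_i$ is a point of $G(\ext W)$; let $x$ be the product of these points.

Then $q*x:H\to C\ot\ext W$ is a counital map of left $C$-comodule superalgebras. In degrees $0$ and $1$ it induces the identity of $C$ and $q*\pi$. Hence its associated graded map is a left inverse of the surjection \eqref{surj}, and so is bijective. Both filtrations are finite, so $q*x$ is bijective.
\end{proof}

\subsection{A fine supergroup which does not split}\label{nonsplit}

\begin{theorem}\label{phantom}
Let $\K$ be a field of characteristic not $2$. Over $\K[x_1,x_2,\dots]$ there is a non-trivial supergroup $G$ with $G_{ev}$ trivial and $H^+=(H^+)^2$. It is fine, it is not globally strongly split, and it has the same super Harish-Chandra pair as the trivial group.
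\end{theorem}

\begin{proof}
Let $A$ be the increasing union of the Grassmann $\K$-algebras on generators $\xi_\sigma$, where $\sigma$ runs over the words of a given length in the letters $0,1,2$, under the injections $\xi_\sigma\mapsto\xi_{\sigma0}\xi_{\sigma1}\xi_{\sigma2}$. Put $\bk=A_0$ and $U=A_1$. Then $U\ne0$, and $U$ is spanned by products of three odd elements. Equivalently $U=\fm U$, where $\fm\subset\bk$ is spanned by products of two odd elements.

Put $L_n=U^{\ot n}$. For $a,b,c,d\in U$ we have
\begin{equation}\label{slide}
abc\ot d=a\ot bcd .
\end{equation}
This expression is skew-symmetric in $a,b,c$ and in $b,c,d$, hence in all four letters. Therefore $d\ot abc=dab\ot c=-abc\ot d$. So the symmetric group acts on $L_n$ by the sign character.

The multiplication $\mu:L_3\to U$ is onto. By \eqref{slide} we have $ab\cdot z=a\ot b\ot\mu(z)$ for $z\in L_3$, so $\fm$ kills $\ker\mu$. Hence $\ker\mu\ot U=0$. It follows that, for $n\ge2$, multiplying three adjacent factors is an isomorphism $L_{n+2}\to L_n$. By \eqref{slide} it does not depend on which three factors are chosen.

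For a $\Z_2$-graded $\K$-vector space $X$, define a $\bk$-supermodule by
\[
L(X)_0=X_0\ot_\K L_2,\qquad L(X)_1=X_1\ot_\K L_3 .
\]
The isomorphisms just found give natural associative isomorphisms $L(X)\ot L(Y)\cong L(X\ot_\K Y)$. The flip of $L_a\ot L_b$ acts on $L_{a+b}$ as $(-1)^{ab}$, which cancels the sign in the super-symmetry. So the super-symmetry on the left corresponds to the \emph{ordinary} flip on the right.

Let $B$ be the Hopf algebra of $\K$-valued functions on the group $\Z/3$, graded into even and odd functions. Its structure consists of maps $B^+\ot B^+\to B^+$, $B^+\to B^+\ot B^+$ and $B^+\to B^+$. The axioms involve only positive tensor powers of $B^+$ and the flip. Therefore $H=\bk\oplus L(B^+)$ is a commutative Hopf superalgebra; odd elements square to zero because $2$ is invertible.

Now $B^+$ has a basis $t,t^2$ with $t$ odd and $t^3=t$. Hence $H^+=L_3\oplus L_2$ is generated by its odd part and equals its own square. It is non-zero because $L_3$ maps onto $U$.

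Finally, $\bk$ is a quotient of $\bk'=\K[x_1,x_2,\dots]$. Tensor products of $\bk$-modules over $\bk$ and over $\bk'$ agree, so $\bk'\oplus H^+$ is the required Hopf superalgebra.
\end{proof}

\section{Supergroups and super Harish-Chandra pairs}

\subsection{Super Harish-Chandra pairs}

A non-flat module cannot be recovered from its dual, so we define pairs in terms of cotangent modules.

Let $C$ be a commutative Hopf algebra, and give $\omega=C^+/(C^+)^2$ the right coaction induced by $c\mapsto c_{(2)}\ot S(c_{(1)})c_{(3)}$. For a right comodule $(N,\rho_N)$ put
\[
D_N=(1\ot\pi_0)\rho_N:N\to N\ot\omega,\qquad
\tau_N:C\ot N\to N\ot C,\quad c\ot n\mapsto n_{(0)}\ot c\,n_{(1)} .
\]
The map $\tau_N$ is bijective. The map $D_N$ is colinear and natural in $N$, and it obeys the Leibniz rule on tensor products.

\begin{definition}
A \emph{super Harish-Chandra pair}, briefly a \emph{pair}, is a triple $\cP=(C,W,\delta)$. Here $C$ is a commutative Hopf algebra, $W$ is a right $C$-comodule called the \emph{odd part}, and $\delta:\omega\to S^2W$ is a colinear map. Writing
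\[
Q_N=(1\ot\delta)D_N:N\to N\ot S^2W ,
\]
we require the \emph{Jacobi identity}: the composite of $Q_W$ with the multiplication $W\ot S^2W\to S^3W$ is zero.

A morphism $\cP\to\cP'$ consists of a Hopf algebra map $C'\to C$ and a linear map $W'\to W$, compatible with the coactions and with $\delta',\delta$. \hfill$\diamondsuit$
\end{definition}

\begin{remark}
Suppose that $\omega$ is finitely generated projective and $W$ is free of finite rank. Then $\delta$ amounts to an equivariant quadratic map $W^*\to\omega^*$. Up to a sign convention this is the $2$-operation $z\mapsto z^{\langle2\rangle}$ of \cite{Ga}, whose polarization is the bracket of odd elements. The Jacobi identity says that the cubic polynomial $[z^{\langle2\rangle},z]$ vanishes. So in this case we recover Gavarini's pairs.
\end{remark}

\begin{freetext}{\bf The functor $\Phi$.}
Let $G$ be a supergroup. The conjugation coaction
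\[
h\mapsto h_{(2)}\ot S(qh_{(1)})\,q(h_{(3)})
\]
induces a coaction on $W$. Every map $\phi:H\to N$ which is colinear for conjugation satisfies
\begin{equation}\label{rule}
\phi*q=\tau_N\circ(q*\phi),
\end{equation}
which expresses the identity $xg=g\,(g^{-1}xg)$. This applies to $\pi$ and $\pi_0$.

Since $\pi$ is an $\epsilon$-derivation,
\[
(\pi*\pi)(ab)=\epsilon(a)(\pi*\pi)(b)+(\pi*\pi)(a)\epsilon(b)+\pi a\ot\pi b-\pi b\ot\pi a .
\]
So $s(\pi*\pi)$ is an $\epsilon$-derivation, and it vanishes on $H_1$. Hence there is a unique map $\delta:\omega\to S^2W$, necessarily colinear, with
\begin{equation}\label{delta}
s(\pi*\pi)=\delta\pi_0 .
\end{equation}

By \eqref{delta}, the maps $\pi*\delta\pi_0$ and $\delta\pi_0*\pi$ both have the same image in $S^3W$ as $\pi*\pi*\pi$. Applying $\pi_0$ to \eqref{rule} for $\phi=\pi$ shows that $\pi*\pi_0$ differs from the flip of $\pi_0*\pi$ by $D_W\pi$. These two facts give the Jacobi identity. So $\Phi(G)=(C,W,\delta)$ is a pair, and it depends functorially on $G$.
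\end{freetext}

\subsection{The converse functor}

\begin{freetext}{\bf The equations attached to a pair.}
Fix a pair $\cP=(C,W,\delta)$ and regard $W$ as odd. With the signed shuffle product and the deconcatenation coproduct $t\mapsto\sum t'\ot t''$, the module $\bigoplus W^{\ot n}$ is a commutative Hopf superalgebra in $C$-comodules. (The shuffles of a pure tensor of odd length with itself cancel in pairs.)

Let $\cT=\bigoplus\cT_n$, with $\cT_n=C\ot W^{\ot n}$, be its smash coproduct with $C$. This is a graded commutative Hopf superalgebra, with the tensor product multiplication and
\[
\Delta(c\ot t)=\sum\big(c_{(1)}\ot t'_{(0)}\big)\ot\big(c_{(2)}t'_{(1)}\ot t''\big).
\]
Each $\cT_n$ is a right $C$-comodule, as a tensor product of comodules.

For a module $M$ put $\cT(M)=\prod_n\cT_n\ot M$. For $f=(f_n)\in\cT(M)$ and $i,j\ge0$ set
\[
E_{i,j}(f)=s_{i+1}f_{i+j+2}-(Q_{\cT_i}\ot1)f_{i+j}\ \in\ \cT_i\ot S^2W\ot W^{\ot j}\ot M .
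\]
We say that the equation $E_{i,j}(f)=0$ has \emph{order} $i+j+2$. Let $\cS(M)$ be the module of solutions of all the equations, and put $\cS=\cS(\bk)$. Let $\cS_{\le n}(M)$ be the module of sequences $(f_0,\dots,f_n)$ solving the equations of order at most $n$.

Below, the structure maps of $\cT$ are extended degreewise to $\cT(\bk)$, so that $\Delta$ takes values in $\prod_{m,n}\cT_m\ot\cT_n$.
\end{freetext}

\begin{lemma}\label{formal}
(a) $\cS$ is a subsuperalgebra of $\cT(\bk)$, stable under the antipode. For $f\in\cS$, the element $\Delta f$ solves the equations in each of its two factors.

(b) If $\cP=\Phi(G)$, then $e=(q*\pi^{*n})_n:H\to\cT(\bk)$ is a superalgebra map, compatible with coproducts and counits and natural in $G$. Its image lies in $\cS$. It maps $J^n$ to sequences vanishing in degrees below $n$, and the composite of \eqref{surj} with $\gr e$ is antisymmetrization.
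\end{lemma}

\begin{proof}
(a) On $\cT$, let $q$ be the projection onto $\cT_0=C$, let $\pi_0$ denote $\pi_0q$, and let $\pi$ be $\epsilon\ot1$ on $\cT_1$ and zero in other degrees. The formula for $\Delta$ shows that $q*\pi^{*n}$ is the projection onto $\cT_n$, and that $\pi$ and $\pi_0$ satisfy \eqref{rule}. Hence
\[
\theta=s(\pi*\pi)-\delta\pi_0
\]
satisfies \eqref{rule} too. It is an $\epsilon$-derivation, by the computation preceding \eqref{delta}.

Repeated use of \eqref{rule} gives $q*\pi^{*i}*q=\rho_{\cT_i}\circ(q*\pi^{*i})$. Therefore
\begin{equation}\label{conv}
E_{i,j}=q*\pi^{*i}*\theta*\pi^{*j}.
\end{equation}
The $(i,j)$ component of $(1\ot\theta\ot1)\Delta^{(2)}$ is $q*\pi^{*i}*\theta*q*\pi^{*j}$. Move the second $q$ to the left by \eqref{rule}. As $\tau$ is bijective, this identifies that component with $(\Delta_C\ot1)E_{i,j}$. Since $\Delta_C$ is split injective, we obtain
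\[
\cS=\ker\big((1\ot\theta\ot1)\Delta^{(2)}\big).
\]
This kernel is $\Z_2$-graded, and it is a subalgebra because $\theta$ is a derivation. It is stable under the antipode because $\theta S=-\theta$, as for any $\epsilon$-derivation. The claim on $\Delta f$ follows from coassociativity.

(b) As $q$ is multiplicative and $\pi$ is an $\epsilon$-derivation, $e$ takes products to signed shuffle products. Moving the second $q$ in $q*\pi^{*m}*q*\pi^{*n}$ to the left gives the formula for the coproduct of $\cT$. The computation leading to \eqref{conv} is valid in $H$, where $\theta=0$ by \eqref{delta}; so $e(H)\subset\cS$. The last assertions follow from multiplicativity and Lemma \ref{gr}.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{prolong}
Let $\nu(W)\ge2$. For all $M$ and $n\ge1$, the truncation $\cS_{\le n}(M)\to\cS_{\le n-1}(M)$ has kernel $C\ot\ext^nW\ot M$. If $\nu(W)\ge3$, it is surjective.
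\end{lemma}

\begin{proof}
The kernel consists of the $f_n$ killed by every $s_a$, so Lemma \ref{anti} gives the first claim.

We prove surjectivity by induction on $n$, for all $M$ at once. The case $n=1$ is trivial. Let $n\ge2$ and $(f_0,\dots,f_{n-1})\in\cS_{\le n-1}(M)$.

Regard the last factor $W$ as part of the coefficient module. Then the shifted sequence $(f_1,\dots,f_{n-1})$ lies in $\cS_{\le n-2}(W\ot M)$, because its equation $(i,j)$ is the equation $(i,j+1)$ of the original sequence. By induction it can be extended by some $f_n$. Now $f=(f_0,\dots,f_n)$ solves all the equations of order at most $n$, except that
\[
z=E_{n-2,0}(f)\in\cT_{n-2}\ot S^2W\ot M
\]
may be non-zero. We claim that $z$ is a Koszul cycle.

First, $(s_{m+1}f_{m+2})_{m\le n-2}$ lies in $\cS_{\le n-2}(S^2W\ot M)$, by the equations $(i,j+2)$ for $f$. The sequence $(Q_{\cT_m}f_m)_{m\le n-2}$ lies there too, because the maps $E_{i,j}$ are colinear and $Q_N$ is natural in $N$. The difference of these two sequences is $(0,\dots,0,z)$. By Lemma \ref{anti},
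\[
z\in C\ot\ext^{n-2}W\ot S^2W\ot M .
\]

Second, suppose $n\ge3$. Write $\cT_{n-2}=\cT_{n-3}\ot W$ and apply the Leibniz rule to $Q_{\cT_{n-2}}$. It shows that the images of $E_{n-2,0}(f)$ and $E_{n-3,1}(f)$ in $\cT_{n-3}\ot S^3W\ot M$ differ by the image of $(1\ot Q_W)f_{n-2}$. This is zero by the Jacobi identity. Since $E_{n-3,1}(f)=0$, we get $\kappa z=0$. For $n=2$ this is automatic.

By exactness at $(n-2,2)$ we have $z=\kappa y$ for some $y\in C\ot\ext^{n-1}W\ot W\ot M$. Then $s_{n-1}y=z$, and $s_ay=0$ for $a<n-1$. Replacing $f_n$ by $f_n-y$ therefore solves all the equations of order $n$.
\end{proof}

\begin{proposition}\label{psi}
Let $W$ be finitely generated, with $\nu(W)\ge3$. Then $\cS$ is a commutative Hopf superalgebra. Its spectrum $\Psi(\cP)$ is of finite odd type, and $\Phi(\Psi(\cP))\cong\cP$ naturally in $\cP$.
\end{proposition}

\begin{proof}
Let $F^n\cS(M)$ consist of the solutions vanishing in degrees below $n$. By Lemma \ref{prolong},
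\[
F^n\cS(M)/F^{n+1}\cS(M)=C\ot\ext^nW\ot M .
\]
In particular $F^{d+1}\cS(M)=0$ if $W$ has $d$ generators. By descending induction on $n$, right exactness of the tensor product and the five lemma, the map $F^n\cS\ot M\to F^n\cS(M)$ is bijective. Thus
\begin{equation}\label{pure}
\cS\ot M=\cS(M)\subset\cT(M)\qquad\text{for every module }M .
\end{equation}

Let $f\in\cS$. By Lemma \ref{formal}(a), for each $n$ the components of $\Delta f$ in $\prod_m\cT_m\ot\cT_n$ form an element of $\cS(\cT_n)=\cS\ot\cT_n$. These elements solve the equations in the second factor, as one checks after applying the injection \eqref{pure}. Hence $\Delta f\in\cS(\cS)=\cS\ot\cS$.

By \eqref{pure} again, each tensor power of $\cS$ embeds in the corresponding degreewise completed tensor power of $\cT$. So $\cS$ inherits the Hopf axioms from $\cT$.

The graded algebra associated with $F^\bullet\cS$ is $C\ot\ext W$, and the filtration is finite. Hence $F^n\cS=J^n$. It follows that $J$ is nilpotent, and that $q$ and $\pi$ identify $\cS/J$ with $C$ and $J/\cS^+J$ with $W$. The coaction and $\delta$ are the given ones, because they are determined by \eqref{rule} and \eqref{delta}, and $\theta$ vanishes on $\cS$.
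\end{proof}

\begin{theorem}\label{main}
Let $\bk$ be any commutative ring. Let $G$ be a supergroup of finite odd type with odd part $W$, and let $G'$ be any supergroup.

(a) If $\nu(W)\ge1$, the map $\Hom(G,G')\to\Hom(\Phi G,\Phi G')$ is injective.

(b) If $\nu(W)\ge2$, this map is bijective.

(c) The functors $\Phi$ and $\Psi$ are quasi-inverse equivalences between the supergroups of finite odd type whose odd part has $\nu\ge3$, and the pairs whose odd part is finitely generated and has $\nu\ge3$.
\end{theorem}

\begin{proof}
(a) Filter $H\ot M$ by the images of the $J^n\ot M$. This filtration is finite, and its graded pieces are quotients of the modules $C\ot\ext^nW\ot M$. By Lemmas \ref{formal}(b) and \ref{anti}, the map $H\ot M\to\cT(M)$ is injective for every $M$. In particular $e$ is injective. By naturality, the composite of $e$ with a Hopf map $\cO(G')\to H$ depends only on the induced morphism of pairs.

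(b) By Lemma \ref{prolong}, the $n$-th graded piece of $\cS$ is contained in $C\ot\ext^nW$. By Lemma \ref{formal}(b), $J^n/J^{n+1}$ maps onto that module. Both filtrations are finite, so $e:H\to\cS$ is bijective.

A morphism $\Phi G\to\Phi G'$ induces a graded Hopf map $\cT'\to\cT$ which carries solutions to solutions. So we get a superalgebra map
\[
\cO(G')\longrightarrow\cS'\longrightarrow\cS\cong H ,
\]
which induces the given maps on $C'$ and $W'$. It preserves coproducts because, by the proof of (a), $H\ot H$ embeds in $\prod\cT_m\ot\cT_n$.

(c) Combine (b) with Proposition \ref{psi}.
\end{proof}

For fine supergroups, Theorem \ref{main}(c) together with Lemma \ref{koszul}(b) and Proposition \ref{split} gives back \cite[Theorem 4.3.14]{Ga}.

\subsection{Necessity of the Koszul conditions}

We begin with a way of producing pairs which come from no supergroup.

\begin{lemma}\label{chain}
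Let $n\ge4$. Let $W,M_2,\dots,M_n$ be modules, with linear maps
\[
\lambda:M_j\to W\ot M_{j-1}\quad(3\le j\le n),\qquad c:M_2\to S^2W .
\]
Assume that the resulting maps $M_j\to S^2W\ot M_{j-2}$ (for $j\ge4$) and $M_3\to S^3W$ vanish. For $u\in M_n$ let $u_a\in W^{\ot a}\ot M_{n-a}$ be obtained by applying $\lambda$ to $u$ repeatedly, and put $\zeta(u)=(1\ot c)u_{n-2}$.

Then there is a pair $\cP$ with odd part $W'=W\oplus\bigoplus_{j\ \mathrm{odd}}M_j$ and the following property. If $\nu(W')\ge2$ and $\cP$ is the pair of a supergroup, then $\zeta(u)\in\kappa(\ext^{n-1}W\ot W)$ for all $u$.
\end{lemma}

\begin{proof}
Let $\omega=\bigoplus_{j\ \mathrm{even}}M_j$, and let $C=S\omega$ with $\omega$ primitive. Let $C$ coact trivially on $W$, and by
\[
m\mapsto m\ot1+\lambda(m)\qquad\text{on }M_j,\ j\text{ odd}.
\]
Put $\delta=c$ on $M_2$. For even $j\ge4$ put $\delta=\lambda$ on $M_j$, regarding $W\ot M_{j-1}$ as a summand of $S^2W'$. The vanishing assumptions for even $j$ say that $\delta$ is colinear. Those for odd $j$ are the Jacobi identity. This defines $\cP$.

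Fix $u$, and define $f=(f_0,\dots,f_{n-1})$ as follows. Put $f_{a+1}=1\ot u_a$ when $n-a$ is odd and at least $3$. Put $f_0=u\in C$ if $n$ is even. Let all other components be zero.

In each $f_m$ with $m\ge1$, the factor in $C$ is $1$ and all other factors but the last lie in $W$. Hence for $j\ge1$ both terms of $E_{i,j}(f)$ vanish. For $i\equiv n\pmod2$ we have $Q_{\cT_i}f_i=1\ot(1\ot\delta)u_i$. This equals $s_{i+1}f_{i+2}$ if $i\le n-4$, and it equals $1\ot\zeta(u)$ if $i=n-2$. Thus $f\in\cS_{\le n-1}(\bk)$, and an extension $f_n$ of $f$ must satisfy
\[
s_af_n=0\quad(a<n-1),\qquad s_{n-1}f_n=1\ot\zeta(u).
\]

Suppose that $\cP=\Phi(G)$ and $\nu(W')\ge2$. By Lemmas \ref{formal}(b) and \ref{prolong}, $e$ maps $H$ onto $\cS_{\le n-1}(\bk)$. So such an $f_n$ exists. Apply to it the counit of $C$ and the projection $W'\to W$. By Lemma \ref{anti} the result lies in $\ext^{n-1}W\ot W$, and $\kappa$ maps it to $\zeta(u)$.
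\end{proof}

\begin{theorem}\label{necessity}
Let $R$ run over all commutative $\bk$-algebras, and consider supergroups of finite odd type over $R$.

(a) Let $W$ be a finitely generated module. Then $\Phi$ is faithful on the supergroups with odd part $(W\ot R)\oplus R^r$, for all $R$ and $r$, if and only if $\nu(W)\ge1$.

(b) It is fully faithful on them if and only if $\nu(W)\ge2$.

(c) Let $\cW$ be a class of finitely presented modules which contains $\bk$ and is closed under finite direct sums, tensor products and direct summands. Then $\Phi$ is an equivalence between the supergroups and the pairs with odd part $W\ot R$, $W\in\cW$, for all $R$, if and only if $\nu(W)\ge3$ for all $W\in\cW$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{main} and Lemma \ref{koszul}.

For necessity, suppose that $j=\nu(W)\le2$. Let $n$ be minimal such that $W$ is not exact at $(n-j,j)$. Then $n\ge j+2$ by Lemma \ref{koszul}(c). Choose $M$ such that $K(W)\ot M$ has homology at that term, and change base to the square-zero extension $R=\bk\oplus M$. (If $M=\bk$ will do, no base change is needed.) We may thus assume that there is a cycle $t\in\ext^{n-j}W\ot S^jW$ which is not a boundary.

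Let $u$ be a variable with the parity of $n$. Let $H=\ext W\ot\bk[u]$, with $W$ and $u$ primitive. Its odd part is $W$ or $W\oplus\bk$.

\emph{The case $j=0$.} By minimality of $n$, the map $\ext^aW\ot\ext^{n-a}W\to W^{\ot n}$ is injective for $0<a<n$. It sends the corresponding component of $\Delta t$ to the antisymmetrization of $t$, which is zero. So $t$ is primitive. Then $u\mapsto u+t$ is a non-trivial automorphism of $H$ which induces the identity of its pair. Hence $\Phi$ is not faithful.

\emph{The case $j=1$.} The tensor $t\in W^{\ot n}$ is killed by every $s_a$, but does not lie in $\ext^nW$. By minimality of $n$ and Lemma \ref{anti}, it lies in $\ext^aW\ot\ext^{n-a}W$ for $0<a<n$. So its reduced deconcatenation $\sigma$ lies in $\ext W\ot\ext W$. It is a $2$-cocycle, because $(\ext W)^{\ot3}$ embeds in the third tensor power of the shuffle algebra.

Let $H'$ be the algebra $H$ with $W$ primitive and
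\[
\Delta u=u\ot1+1\ot u+\sigma .
\]
Giving $u$ weight $n$ makes $H'$ a connected graded bialgebra, hence a Hopf superalgebra. Since $n\ge3$, it has the same pair as $H$. Moreover $e_{H'}(u)=e_H(u)+t$.

If a Hopf map $H'\to H$ induced the identity of the pair, naturality of $e$ would give $t\in e_H(H)$. But $e_H(H)$ is generated by $W$ and $u$, so it meets $W^{\ot n}$ in $\ext^nW$. Hence $\Phi$ is not full. This proves (a) and (b).

\emph{The case $j=2$.} In proving (c) we may assume, by (b), that $\nu\ge2$ on $\cW$. Let $W\in\cW$ have $\nu(W)=2$. For $2\le i<n$ put
\[
M_i=\operatorname{coker}\big(\ext^iW\to\ext^{i-1}W\ot W\big),
\]
and put $M_n=\bk$. The maps whose cokernels we take are pure monomorphisms with finitely presented cokernel, so they split, already before the base change. Hence $M_i$ is a summand of $W^{\ot i}$ for $i<n$, and all the $M_i$ come from $\cW$.

By exactness at $(i-1,1)$ and $(i-2,2)$, for $i<n$ and every module $N$ the map $\kappa$ identifies $N\ot M_i$ with the cycles in $N\ot\ext^{i-2}W\ot S^2W$. In particular $M_2=S^2W$; let $c$ be the identity. Splitting off the first tensor factor defines $\lambda:M_i\to W\ot M_{i-1}$ for $3\le i<n$. Applied to $t$, it defines $\lambda(1)$ for $i=n$.

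These data satisfy the hypotheses of Lemma \ref{chain}, with $\zeta(1)=t$. So the resulting pair comes from no supergroup.
\end{proof}

\subsection{Examples and applications}

\begin{freetext}{\bf The optimal bounds.}
Let $W$ be finitely generated and let $\fp$ be a prime of $\bk$. The \emph{defect} of $W$ at $\fp$ is the least $d$ such that $W_\fp$ is a direct sum of finitely many cyclic modules and of a module with $d$ generators. To find the exact bounds we need non-exact Koszul complexes with as few generators as possible.
\end{freetext}

\begin{lemma}\label{examples}
Let $\K$ be an algebraically closed field of characteristic $p>0$. Let $m\in\{0,1,2\}$, and assume that $d=p+1-m\ge3$. There are a ring $\bk=\K\oplus V$, with $V^2=0$ and $\dim V<\infty$, and a $\bk$-module $W$ with generators $e_1,\dots,e_d$, such that $K(W)$ is not exact at $\ext^{d-1}W\ot S^mW$.

For $m\ge1$, a cycle which is not a boundary can be chosen of the form
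\begin{equation}\label{zeta}
\zeta=\sum_i(-1)^{i-1}\,e_1\wedge\dots\wedge\widehat{e_i}\wedge\dots\wedge e_d\ot b_i,
\qquad\text{where } e_ib_j=e_jb_i\text{ in }S^{m+1}W .
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be the $\K$-vector space with basis $e_1,\dots,e_d$. We shall take $W=(\bk\ot_\K F)/N$ for a subspace $N\subset V\ot_\K F$. Then $K(W)$ is the direct sum of $K(F)$ and of the quotient of $V\ot_\K K(F)$ by the multiples of $N$, both in the exterior and in the symmetric factor.

\emph{The case $m=0$.} Let $V$ have basis $x_1,\dots,x_d$. Let $N$ be spanned by the elements $x_ie_i$ and $x_ie_j+x_je_i$. Put $t=x_d\,e_1\wedge\dots\wedge e_p$.

The map $V\ot_\K\ext^pF\to\ext^dF$ given by $x_i\ot\eta\mapsto e_i\wedge\eta$ kills the relations, so $t\ne0$. In $V\cdot W^{\ot p}$, exchanging the index of $x$ with the index in any one factor changes the sign. A transposition of two factors is a product of three such exchanges, so it changes the sign too. Hence the $p$ terms of $\kappa t$ are equal, and $\kappa t=0$.

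\emph{The case $m=1,2$.} Now $p$ is odd. Identify $\ext^{d-1}F\ot S^mF$ with the vector fields $X=\sum b_i\partial_i$, with signs as in \eqref{zeta}. The Koszul boundaries are then the multiples of the Euler field. Let $T$ be the quotient by these multiples. It consists of global sections of $\Theta(m-1)$, where $\Theta$ is the tangent bundle of the projective space $\mathbb{P}^{d-1}$ with coordinates $e_i$.

Let $A\subset\Hom(F,T)$ consist of the maps $a$ such that, for every $\ell\in F$, the field $a(\ell)$ is tangent to the hyperplane $\ell=0$. Put $V=T^*$ and $N=A^\perp$. Consider the functional
\[
V\ot\ext^{d-1}F\ot S^mF\longrightarrow V\ot T=\End(T)\xrightarrow{\ \tr\ }\K .
\]
It kills boundaries. It also kills the multiples of $N$, because all maps of the form $\ell\mapsto\ell X$ or $\ell\mapsto\ell\wedge\eta\ot b$ belong to $A$.

Define $f_{ij}:T\to S^{m+1}F$ by $f_{ij}(X)=e_ib_j-e_jb_i$. It suffices to find $Z\in V\ot T=\End(T)$ such that $\tr Z\ne0$ and every $(1\ot f_{ij})Z$ vanishes in $S^{m+1}W$. Indeed, any lift of such a $Z$ is then a cycle of the form \eqref{zeta}, and it is not a boundary.

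The dual of $V\cdot S^{m+1}W$ is the space of linear maps $P:S^{m+1}F\to T$ such that $P(\ell b)$ is tangent to $\ell=0$ for all $\ell\in F$ and $b\in S^mF$. We claim that each such $P$ is a linear combination of the maps
\[
P_{kl}(f)=(\partial_kf)\,\partial_l-(\partial_lf)\,\partial_k .
\]

Fix a point $x$ and $b\in S^{m-1}F$. On linear forms vanishing at $x$, the trilinear form $\langle d\ell'',P(\ell\ell'b)(x)\rangle$ is symmetric in $\ell,\ell'$ and alternating in $\ell,\ell''$. As $p\ne2$, it is zero. So $P(f)(x)$ depends only on the $1$-jet of $f$ at $x$. In other words, $P$ is induced by a bundle map from the $1$-jets of $\cO(m+1)$ to $\Theta(m-1)$.

The restriction of this bundle map to $\Omega^1(m+1)$ is alternating, by the tangency condition. So it is a section of $(\ext^2\Theta)(-2)$. Since $d\ge3$, the Euler sequence gives
\[
H^0(\Theta(-2))=H^1(\Theta(-2))=0,\qquad H^0\big((\ext^2\Theta)(-2)\big)=\ext^2F^* .
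\]
Thus, after subtracting a combination of the $P_{kl}$, we are left with a bundle map $\cO(m+1)\to\Theta(m-1)$, and this is zero. The claim is proved.

The condition on $Z$ now reads $\tr(P_{kl}f_{ij}Z)=0$ for all $i,j,k,l$. The trace form on $\End(T)$ is non-degenerate. So $Z$ exists provided that the identity of $T$ is not a linear combination of the maps $P_{kl}f_{ij}$.

Suppose that it is such a combination. These maps are homogeneous for the $\Z^d$-grading of $T$, and have degree zero only if $\{k,l\}=\{i,j\}$. Hence
\[
\mathrm{id}_T=\sum_{i<j}a_{ij}P_{ij}f_{ij}
\]
for some scalars $a_{ij}=a_{ji}$. Apply this to $e_l^m\partial_j$ with $l\ne j$, which is non-zero in $T$. We get
\[
\sum_{i\ne j}a_{ij}+m\,a_{lj}=1\qquad\text{for all }l\ne j .
\]
Since $m$ is invertible, $a_{lj}$ does not depend on $l$. Then $(d-1+m)\,a_{lj}=1$, which is impossible because $d-1+m=p$.
\end{proof}

\begin{theorem}\label{optimal}
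Let $\bk$ be any commutative ring and let $r\in\{0,1,2\}$. Consider the supergroups of finite odd type, and the pairs, whose odd part is finitely generated and has defect at most $\max(2,p-r)$ at every prime of residue characteristic $p>0$. On these objects $\Phi$ is faithful if $r=0$, fully faithful if $r=1$, and an equivalence if $r=2$.

For every prime number $p$, each of these three assertions becomes false if its bound is raised by one. This happens already over a finite-dimensional local $\overline{\mathbb{F}}_p$-algebra, with $G_{ev}$ of finite type.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, for the first part we must show that $\nu(W)\ge r+1$. By Lemma \ref{koszul} we may localize and discard cyclic summands. In residue characteristic zero we then have $\nu=\infty$.

In residue characteristic $p$, let $W$ have $d$ generators. If $W$ is not exact at $(i,j)$, Lemma \ref{koszul}(c) shows that $2\le i\le d-1$ and that $p$ divides $i+j$. This is impossible if $d\le2$. Otherwise it gives $j\ge p-d+1\ge r+1$.

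For optimality, take the modules of Lemma \ref{examples}. By the first part they have $\nu(W)=m$. The failure occurs in total degree $p$, which is the least possible, and with coefficients in $\bk$ itself. So the proof of Theorem \ref{necessity} applies without base change.

With $m=0$, it shows that $\Phi$ is not faithful in defect $p+1$. This settles $r=0$, and all three assertions for $p=2$. With $m=1$, it shows that $\Phi$ is not full in defect $p$ for $p\ge3$. This settles $r=1$, and also $r=2$ for $p=3$.

It remains to treat $r=2$ for $p\ge5$. Take $m=2$, so that $d=p-1$. We apply Lemma \ref{chain} with $n=p$ and the \emph{free} modules $M_j=\bk\ot_\K\ext^{p-j}F^*$, putting
\[
\lambda(\mu)=\sum_ie_i\ot(\mu\wedge e_i^*),\qquad
c\big(e_1^*\wedge\dots\wedge\widehat{e_i^*}\wedge\dots\wedge e_d^*\big)=(-1)^{i-1}b_i .
\]
The maps $M_j\to S^2W\ot M_{j-2}$ vanish by antisymmetry. The map $M_3\to S^3W$ sends the basis vectors to the elements $\pm(e_ib_j-e_jb_i)$, which are zero. Finally, $\zeta(1)$ is the cycle \eqref{zeta}.

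The odd part $W'$ of the resulting pair is the sum of $W$ and a free module. So it has defect at most $p-1$, and $\nu(W')=2$. Since \eqref{zeta} is not a boundary, this pair comes from no supergroup.
\end{proof}

\begin{freetext}{\bf Noetherian ground rings.}
Theorem \ref{phantom} shows that in general a condition on $W$ does not force $G$ to be of finite odd type. We end by proving that over a Noetherian ring it does.
\end{freetext}

\begin{theorem}\label{noeth}
Let $\bk$ be Noetherian. Then every supergroup with finitely generated odd part is of finite odd type. In particular every fine supergroup is globally strongly split, and Gavarini's equivalence holds for all fine supergroups.
\end{theorem}

\begin{proof}
Let $W$ have $d$ generators. By Lemma \ref{gr} and Proposition \ref{split}, it suffices to show that $I=J^{d+1}$ is zero. Note that $I=JI$, and so $I=I^2$.

Suppose first that $\bk$ is a field. Then $H$ is the directed union of its finitely generated Hopf subsuperalgebras, and Theorem \ref{main}(c) applies to each of them. Let $H'\subset H''$ be two of these. The images of $C'$ in $C''$ and of $W'$ in $W''$ form a pair $\cP$, and the inclusion factors as
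\[
H'\longrightarrow\cO(\Psi(\cP))\longrightarrow H'' .
\]
The first map is surjective, since it is so on the associated graded algebras. Hence it is bijective, and so $W'\to W''$ is injective. As $W$ is the direct limit of the spaces $W'$, each of them has dimension at most $d$. Thus $(J')^{d+1}=0$ for every $H'$, and $I=0$.

In general, suppose that $I\ne0$. Localize at a prime which is minimal in the support of the $\bk$-module $I$. We may then assume that $\bk$ is local, with maximal ideal $\fm$, and that every element of $I$ is killed by a power of $\fm$. The field case gives $I\subset\fm H$. Hence $I=I^n\subset\fm^nH$ for all $n$. It follows that $I\cdot I=0$, so $I=I^2=0$, a contradiction.
\end{proof}

\end{document}
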